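\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\fann{\mathfrak{ann}}
\newcommand\fco{\mathfrak{co}}
\newcommand\fso{\mathfrak{so}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fU{\mathfrak{U}}
\newcommand\bbC{\mathbb{C}}
\newcommand\bbF{\mathbb{F}}
\newcommand\bbP{\mathbb{P}}
\newcommand\bbR{\mathbb{R}}
\newcommand\Weyl{\mathbb{W}}
\newcommand\metric{\mathrm{g}}
\newcommand\id{\mathrm{id}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator\rnk{rank}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\im{im}
\DeclareMathOperator\tspan{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

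\begin{document}

\title[Null vectors and the conformal symmetry gap]{Null vectors and the conformal symmetry gap in Riemannian and Lorentzian signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Doubrov and The on the submaximal symmetry dimension of Riemannian and Lorentzian conformal structures. We bound the dimension of the orbit of a Weyl tensor by contracting the tensor twice with one null vector. Linear algebra then settles the Lorentzian case, and the Riemannian case needs in addition only Liouville's description of the conformal vector fields of flat space. No classification of subalgebras or representations is used.
\end{abstract}

\maketitle

\section{Introduction}

A connected conformal manifold $(M^n,[\metric])$ with $n\geq 4$ has at most $\binom{n+2}{2}$ linearly independent conformal Killing fields, and it has far fewer once its Weyl tensor is nonzero at some point. The gap problem asks for the largest number $\fS(n)$ that can occur in the latter situation, that is, for structures of a given signature which are not locally conformally flat.

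Let $V$ be a real $n$-dimensional inner product space of that signature. The algebra $\fco(V)=\bbR\,\id\oplus\fso(V)$ acts on the space $\Weyl$ of algebraic Weyl tensors, taken with one upper and three lower indices, so that $\id$ acts by $-2$. Write $\fann(\phi)\subset\fco(V)$ for the annihilator of $\phi\in\Weyl$. Kruglikov and The \cite{KT} showed that
\begin{equation}\label{E:KT}
\fS(n)\leq\fU(n):=n+\max\{\dim\fann(\phi)\mid 0\neq\phi\in\Weyl\},
\end{equation}
and computed both sides when $V$ contains a null 2-plane. The two other signatures are the subject of the following theorem, of which we give a new proof.

\begin{theorem}[Doubrov--The \cite{DT}]\label{T:main}
For $n\geq4$, we have $\fS(n)=\fU(n)=c(n)$, where
\[
\begin{array}{l|c}
 & c(n)\\ \hline
\mbox{Riemannian, $n=5$ or $n\geq7$} & \binom{n-1}{2}+3\rule{0pt}{14pt}\\[3pt]
\mbox{Riemannian, $n=4$ or $6$} & \frac{n^2}{4}+n\\[3pt]
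\mbox{Lorentzian} & \binom{n-1}{2}+4
\end{array}
\]
\end{theorem}

The three values are attained by $S^2\times S^{n-2}$, by $\bbC\bbP^{n/2}$, and by a plane wave, respectively \cite{KT,DT}. Hence $c(n)\leq\fS(n)\leq\fU(n)$, and the substance of the theorem is the inequality $\fU(n)\leq c(n)$.

Doubrov and The obtain this inequality by listing the large subalgebras of $\fso(V)$ and testing each for an invariant line in $\Weyl$. They use Dynkin's classification of maximal subalgebras, a list of small irreducible representations, branching rules, theorems of Mostow and Kostant, and a classification of real forms. Their method also identifies the extremal subalgebras \cite[Thm.~1.3]{DT}, a separate result which we do not reprove. Earlier work on large isometry groups is due to Egorov \cite{Eg} and Kobayashi--Nagano \cite{KN}; see \cite[\S1]{DT} for why it does not give Theorem \ref{T:main}. Lorentzian Weyl tensors with certain prescribed isotropy groups were described by Coley and Hervik \cite{CH}.

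We return to the classical strategy, associated with Egorov, of estimating the rank of the linear system $X\cdot\phi=0$.

\begin{defn}
For $\phi\in\Weyl$, let $\fk(\phi)$ be the kernel and $d(\phi)$ the rank of the linear map $\fso(V)\to\Weyl$, $X\mapsto X\cdot\phi$.
\end{defn}

\begin{theorem}\label{T:orbit}
Let $n\geq4$ and $0\neq\phi\in\Weyl$, in Riemannian or Lorentzian signature. Then $d(\phi)\geq2n-4$, except in Riemannian signature with $n=4$ or $6$, where $d(\phi)\geq 2n-6$.
\end{theorem}

This implies $\fU(n)\leq c(n)$, and so Theorem \ref{T:main}. Indeed, $\dim\fann(\phi)\leq\dim\fk(\phi)+1$ in any signature. In Riemannian signature $\fann(\phi)=\fk(\phi)$, because $\fso(n)$ acts on the Euclidean space $\Weyl$ by skew operators, which have no nonzero real eigenvalue. Finally,
\[
n+\dim\fk(\phi)=\binom{n-1}{2}+3+\bigl(2n-4-d(\phi)\bigr),
\]
and $\binom{n-1}{2}+5=\frac{n^2}{4}+n$ for $n=4,6$.

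To prove Theorem \ref{T:orbit}, we attach to each null vector $v$ (complex, in the Riemannian case) the trace-free symmetric tensor $S_v=\phi(v,\cdot,v,\cdot)$ on $v^\perp/v$. If some $S_v$ has rank at least two, we exhibit a $(2n-4)$-dimensional subspace of $\fso(V)$ which meets $\fk(\phi)$ only in zero. In Lorentzian signature this always happens. If every $S_v$ has rank at most one, then $S_v$ is locally the square of a conformal Killing field on the quadric of null lines. For $n\geq5$ this field is given by a 2-form on $V$, and $\fk(\phi)$ must preserve it.

The tensor $S_v$ is well known. It is the component of boost weight two in the alignment classification of Coley, Milson, Pravda and Pravdov\'a \cite{CMPP}, and both its transformation law and Lemma \ref{L:nonzero} are standard in that subject. Jacobi operators of complex null vectors are used by Gilkey and Stavrov \cite{GS}. The interpretation of Weyl tensors as conformal Killing tensors on the quadric, with the formulas \eqref{E:chart} and \eqref{E:Liouville}, is found in Eastwood \cite[\S3]{Ea}. A relative of Proposition \ref{P:rank-one}, for real Jacobi operators of non-negatively curved tensors, is \cite[Lemma 8.5]{Zh}. The weaker bound $2n-6$ also follows from \cite{KT}, and it corresponds to the number $\binom{n-1}{2}+5$ in \cite{Eg}. Our contribution is to derive the sharp bounds from the rank of $S_v$.

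Section \ref{S:null} contains the rank estimate. Sections \ref{S:Riem} and \ref{S:Lor} deduce Theorem \ref{T:orbit} in the two signatures. So that nothing need be quoted from \cite{KT} or \cite{DT}, we also prove \eqref{E:KT} in Appendix \ref{A:KT} and check the models in Appendix \ref{A:models}.

\medskip
{\bf Conventions:} Lorentzian signature is $(-,+,\dots,+)$. Inner products on complex spaces are bilinear, and null vectors are nonzero. When only $\fso(V)$ acts, we lower the upper index and view $\phi$ as a trace-free 4-linear form with the symmetries of a curvature tensor. Thus
\[
-(X\cdot\phi)(x,y,z,w)=\phi(Xx,y,z,w)+\dots+\phi(x,y,z,Xw).
\]
We write $a\wedge b$ for the skew operator $z\mapsto\ip az b-\ip bz a$.

\section{Weyl tensors along a null vector}\label{S:null}

In this section $n\geq4$, and $V$ is either Lorentzian, with $\bbF=\bbR$, or is $\bbC^n$, with $\bbF=\bbC$. Dimensions are taken over $\bbF$, and $\phi$ is a nonzero Weyl tensor on $V$.

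\subsection{The operator $S_v$}

Given a null vector $v$, choose a null vector $u$ with $\ip uv=1$, and put $E=\{u,v\}^\perp\cong v^\perp/\bbF v$. This space is nondegenerate of dimension $n-2$. Define a self-adjoint operator $S_v$ on $E$ by
\[
\ip{S_vx}{y}=\phi(v,x,v,y).
\]
The form $\phi(v,\cdot,v,\cdot)$ on $V$ is trace-free and has $v$ in its kernel. Hence $\tr S_v=0$, and the rank of $S_v$ does not depend on $u$.

\begin{lemma}\label{L:nonzero}
There is a null vector $v$ with $S_v\neq0$.
\end{lemma}

\begin{proof}
Suppose not. Let $e_0,\dots,e_{n-1}$ be any orthogonal basis with $\ip{e_0}{e_0}=-1$ and $\ip{e_i}{e_i}=1$ for $i\geq1$. For $i\geq2$, adding the equations $\phi(v,e_1,v,e_1)=0$ for $v=e_0\pm e_i$ gives $\phi_{i1i1}=-\phi_{0101}$. Since $\phi$ is trace-free,
\[
0=-\phi_{0101}+\sum_{i\geq2}\phi_{i1i1}=-(n-1)\phi_{0101}.
\]
Every plane near $\tspan\{e_0,e_1\}$ is spanned by the first two vectors of such a basis. So the polynomial $\phi(x,y,x,y)$ vanishes on an open set, and hence identically. A curvature tensor is determined by this polynomial, so $\phi=0$, a contradiction.
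\end{proof}

\subsection{The rank estimate}

\begin{lemma}\label{L:matrix}
Let $S\neq0$ be a trace-free self-adjoint operator on $E$. There is a nonzero $a\in E$ such that, whenever $r\in\bbF$ and $R\in a\wedge E$ satisfy $[R,S]=2rS$, the following hold:
\begin{enumerate}
\item[(i)] if $r=0$, then $R=0$;
\item[(ii)] if $\rnk S\geq2$, then $r=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $R=a\wedge b$, applying $[R,S]=2rS$ to $z\in E$ and pairing with $z$ gives
\begin{equation}\label{E:quad}
r\ip{Sz}{z}=\ip bz\ip{a}{Sz}-\ip az\ip{b}{Sz}.
\end{equation}
As $S$ is not scalar, there are vectors $a$ with $a$ and $Sa$ linearly independent. Each such $a$ satisfies (i). Indeed, if $r=0$, then $\ip bz\ip{Sa}{z}=0$ for all $z\in a^\perp$. The second factor is not identically zero on $a^\perp$, so the first is. Thus $b\in\bbF a$ and $R=0$.

Now let $\rnk S\geq2$. If $S$ is not nilpotent, then $\tr S^k\neq0$ for some $k\geq1$, and (ii) holds for every $a$, since $2r\tr S^k=\tr([R,S]S^{k-1})=0$.

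If $S$ is nilpotent, choose $z\notin\im S$ with $\ip{Sz}{z}\neq0$. The space $\im S$ has dimension at least two and does not contain $z$, so it does not lie in $\tspan\{z,Sz\}$. We can therefore choose $a$ orthogonal to $z$ and $Sz$ but not to $\im S$. Then $Sa\neq0$, so $a$ and $Sa$ are independent by nilpotency, and (i) holds. Equation \eqref{E:quad} at this $z$ gives (ii).
\end{proof}

\begin{prop}\label{P:key}
We always have $d(\phi)\geq2n-6$. If $\rnk S_v\geq2$ for some null vector $v$, then $d(\phi)\geq2n-4$.
\end{prop}

\begin{proof}
Take any null $v$ with $S=S_v\neq0$ (Lemma \ref{L:nonzero}), and take $a$ from Lemma \ref{L:matrix}. For $(r,R,h)\in\bbF\times(a\wedge E)\times E$, define $X\in\fso(V)$ by
\[
Xv=rv,\qquad Xx=Rx+\ip hx v\quad(x\in E),\qquad Xu=-ru-h.
\]
These operators form a subspace $L$ of dimension $1+(n-3)+(n-2)=2n-4$.

Suppose that $X\in L$ and $X\cdot\phi=0$, and let $x,y,z\in E$. Evaluation on $(v,x,v,y)$ gives
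\[
2r\ip{Sx}{y}+\ip{SRx}{y}+\ip{Sx}{Ry}=0,\qquad\mbox{that is,}\qquad[R,S]=2rS.
\]
If $r=0$, then $R=0$ by Lemma \ref{L:matrix}(i), and evaluation on $(x,y,v,z)$ gives
\[
\ip hx\,Sy=\ip hy\,Sx.
\]
So in this case either $h=0$, or $\ker S=h^\perp$, as we see by choosing $\ip hx=1$. In particular $h$ is confined to a line. Allowing for $r$, we get $\dim(L\cap\fk(\phi))\leq2$, which is the first claim.

If $\rnk S\geq2$, then $r=0$ by Lemma \ref{L:matrix}(ii), and $\ker S$ is not a hyperplane. Hence $L\cap\fk(\phi)=0$, which is the second claim.
\end{proof}

\section{The Riemannian case}\label{S:Riem}

Extend $\phi\neq0$ multilinearly from $\bbR^n$ to $\bbC^n$. This does not change the rank $d(\phi)$. Proposition \ref{P:key} then proves Theorem \ref{T:orbit} if $n=4$ or $6$, and also if some $S_v$ has rank at least two. It remains to treat tensors for which every $S_v$ has rank at most one.

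With $v,u,E$ as in Section \ref{S:null}, and $p,z\in E$, put
\begin{equation}\label{E:chart}
v_p=v+p-\tfrac12\ip pp u,\qquad z_p=z-\ip pz u.
\end{equation}
The vectors $v_p$ are null, every null vector near $v$ is a multiple of some $v_p$ with $p$ small, and $z\mapsto z_p$ identifies $E$ with $v_p^\perp/\bbC v_p$. For a 2-form $\omega\in\bigwedge^2(\bbC^n)^*$,
\begin{equation}\label{E:Liouville}
\begin{split}
\omega(v_p,z_p)={}&\omega(v,z)+\omega(p,z)+\omega(u,v)\ip pz\\
&+\bigl(\omega(u,p)\ip pz-\tfrac12\ip pp\,\omega(u,z)\bigr).
\end{split}
\end{equation}
The four terms are the general infinitesimal translation, rotation, dilation and special conformal transformation of $E$, written as 1-forms. So Liouville's theorem (see \cite[Ch.~1]{Sch} or \cite[\S3]{Ea}) can be stated as follows.\footnote{The holomorphic statement follows from the usual real one: in orthonormal coordinates, restrict to $\bbR^{n-2}$ and take real and imaginary parts.}

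\begin{theorem}[Liouville]\label{T:Liouville}
Let $\dim E\geq3$. Let $\alpha$ be a holomorphic 1-form on a ball about $0\in E$ which satisfies the conformal Killing equation, i.e.\ at each point the quadratic form $z\mapsto(\partial_z\alpha)(z)$ is a multiple of $\ip zz$. Then $\alpha_p(z)=\omega(v_p,z_p)$ for a unique $\omega\in\bigwedge^2(\bbC^n)^*$.
\end{theorem}

\begin{prop}\label{P:rank-one}
Let $n\geq5$, and suppose that $\rnk S_v\leq1$ for every null $v\in\bbC^n$. Then $\fk(\phi)$ annihilates a nonzero 2-form $\omega\in\bigwedge^2(\bbC^n)^*$.
\end{prop}

\begin{proof}
Choose $v$ and $y\in E$ with $\ip{S_vy}{y}\neq0$. The symmetric forms $Q_p(x,z)=\phi(v_p,x_p,v_p,z_p)$ on $E$ have rank at most one. Hence, for $p$ in a small ball about $0$,
\[
Q_p(z,z)=\alpha_p(z)^2,\qquad\mbox{where}\qquad\alpha_p(z)=Q_p(y,z)\big/\sqrt{Q_p(y,y)}
\]
is a nonzero holomorphic 1-form. If $z\in E$ is null, then $v_{p+tz}=v_p+tz_p$ and $z_{p+tz}=z_p$. So $Q_{p+tz}(z,z)$ is constant in $t$, and by continuity so is $\alpha_{p+tz}(z)$ for small $t$. The quadratic form $z\mapsto(\partial_z\alpha)(z)$ thus vanishes on null vectors, which makes it a multiple of $\ip zz$. Theorem \ref{T:Liouville} now gives $\omega\neq0$ with
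\[
\phi(v',x,v',x)=\omega(v',x)^2\qquad\mbox{for all null $v'$ near $v$ and all $x\perp v'$.}
\]
For $X\in\fk(\phi)$, substitute $v'=\exp(tX)v_p$ and $x=\exp(tX)z_p$, with $p$ and $t$ small. The left side is constant in $t$, hence so is $\omega(v',x)$. Therefore $(X\cdot\omega)(v_p,z_p)=0$ for all small $p$ and all $z$, and $X\cdot\omega=0$ by the uniqueness in Theorem \ref{T:Liouville}.
\end{proof}

The real algebra $\fk(\phi)\subset\fso(n)$ annihilates both the real and the imaginary part of $\omega$, so it commutes with some nonzero $J\in\fso(n)$. Take an eigenspace of the symmetric operator $J^2$ with nonzero eigenvalue. A multiple of $J$ is an orthogonal complex structure on it, so its dimension is $2k$ with $1\leq k\leq n/2$, and $\fk(\phi)\subset\fu(k)\times\fso(n-2k)$. Consequently,
\[
d(\phi)\geq\binom n2-k^2-\binom{n-2k}{2}=2n-4+(k-1)(2n-3k-4).
\]
We have $3k+4\leq2n$ when $n\geq8$, and also when $n=5$ (as $k\leq2$) or $n=7$ (as $k\leq3$). This proves Theorem \ref{T:orbit} in Riemannian signature.

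\section{The Lorentzian case}\label{S:Lor}

Lemma \ref{L:nonzero} provides a real null vector $v$ with $S_v\neq0$. The space $E$ is now Euclidean, so the self-adjoint operator $S_v$ is diagonalizable. Being nonzero and trace-free, it has rank at least two. Proposition \ref{P:key} gives $d(\phi)\geq2n-4$ for every $n\geq4$. Theorems \ref{T:orbit} and \ref{T:main} are proved.

\appendix

\section{The bound $\fS(n)\leq\fU(n)$}\label{A:KT}

This is the conformal case of a theorem in \cite{KT}. We derive it from two classical facts about connected conformal manifolds of dimension $n\geq4$: the structure is locally flat if and only if its Weyl tensor $W$ vanishes, and a conformal Killing field is determined by its 2-jet at any one point (see e.g.\ \cite{De}).

Choose $o\in M$ with $\phi=W_o\neq0$, and coordinates near $o$. A conformal Killing field $\xi$ satisfies $\mathcal L_\xi\metric=2\sigma\metric$ and $\mathcal L_\xi W=0$. The fields with $\xi(o)=0$ form a subspace of codimension at most $n$, and for them $\partial\xi(o)\in\fann(\phi)$. So it suffices to show that $\xi(o)=0$ and $\partial\xi(o)=0$ force $\partial^2\xi(o)=0$.

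Put $A_xy=\partial_x\partial_y\xi(o)=A_yx$, and let $\Upsilon$ be the gradient of $\sigma$ at $o$. Differentiating the two equations at $o$ gives
\[
\ip{A_xy}{z}+\ip{y}{A_xz}=2\ip\Upsilon x\ip yz,\qquad A_x\cdot\phi=0.
\]
The first has the unique symmetric solution $A_x=\ip\Upsilon x\,\id+\Upsilon\wedge x$. The second then reads $(\Upsilon\wedge x)\cdot\phi=2\ip\Upsilon x\phi$. Take $x=v$ null (complexifying in the Riemannian case), and evaluate on $(v,y,v,y)$ with $y\perp v$. The result is
\[
-2\ip\Upsilon v\,\phi(v,y,v,y)=2\ip\Upsilon v\,\phi(v,y,v,y).
\]
So $\Upsilon\perp v$ whenever $S_v\neq0$. By Lemma \ref{L:nonzero}, such $v$ form a nonempty open subset of the null cone, and by \eqref{E:chart} they span the whole space. Hence $\Upsilon=0$ and $A=0$.

\section{The models}\label{A:models}

The isometry algebras of $S^2\times S^{n-2}$ and $\bbC\bbP^{n/2}$ have dimensions $\binom{n-1}{2}+3$ and $\frac{n^2}{4}+n$. If a Riemannian metric has $W=0$, its sectional curvatures in an orthonormal frame are $K_{ij}=P_{ii}+P_{jj}$, where $P$ is the Schouten tensor, so $K_{12}+K_{34}=K_{13}+K_{24}$. For the product of unit spheres, with $e_1,e_2$ tangent to the first factor, this would read $2=0$. For the Fubini--Study metric, with $e_2=ie_1$ and $e_4=ie_3$, it would read $8=2$. So neither metric is conformally flat.

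The Lorentzian model of \cite{KT} is
\[
\metric=dw\,dx+y_1^2\,dw^2+dy_1^2+\dots+dy_{n-2}^2.
\]
At the origin $v=\partial_w$ is null, and the Riemann tensor takes the value $\pm\delta_{i1}\delta_{j1}$ on $(v,\partial_{y_i},v,\partial_{y_j})$. The trace-free part of this matrix is $S_v$, so $W\neq0$. The metric admits the homothety $2x\partial_x+\sum_iy_i\partial_{y_i}$ and the Killing fields
\begin{gather*}
\partial_x,\qquad\partial_w,\qquad y_i\partial_{y_j}-y_j\partial_{y_i}\quad(2\leq i<j\leq n-2),\\
f(w)\partial_{y_i}-2f'(w)y_i\partial_x\quad(1\leq i\leq n-2,\ \ f''=\delta_{i1}f).
\end{gather*}
Together these span a space of dimension $3+\binom{n-3}{2}+2(n-2)=\binom{n-1}{2}+4$.

\begin{thebibliography}{99}

\bibitem{CH} A.~Coley and S.~Hervik, \emph{Higher dimensional bivectors and classification of the Weyl operator}, Classical Quantum Gravity \textbf{27} (2010), 015002; arXiv:0909.1160.

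\bibitem{CMPP} A.~Coley, R.~Milson, V.~Pravda and A.~Pravdov\'a, \emph{Classification of the Weyl tensor in higher dimensions}, Classical Quantum Gravity \textbf{21} (2004), L35--L41; arXiv:gr-qc/0401008.

\bibitem{De} A.~Derdzinski, \emph{Zeros of conformal fields in any metric signature}, Classical Quantum Gravity \textbf{28} (2011), 075011; arXiv:1011.5524.

\bibitem{DT} B.~Doubrov and D.~The, \emph{Maximally degenerate Weyl tensors in Riemannian and Lorentzian signatures}, Differential Geom. Appl. \textbf{34} (2014), 25--44; arXiv:1305.3499.

\bibitem{Ea} M.~Eastwood, \emph{Higher symmetries of the Laplacian}, Ann. of Math. (2) \textbf{161} (2005), 1645--1665; arXiv:hep-th/0206233.

\bibitem{Eg} I.~P.~Egorov, \emph{Maximally mobile Einstein spaces of non-constant curvature}, Dokl. Akad. Nauk SSSR \textbf{145} (1962), 975--978; result as quoted in \cite[\S1]{DT}.

\bibitem{GS} P.~Gilkey and I.~Stavrov, \emph{Curvature tensors whose Jacobi or Szab\'o operator is nilpotent on null vectors}, Bull. London Math. Soc. \textbf{34} (2002), 650--658; arXiv:math/0205074.

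\bibitem{KN} S.~Kobayashi and T.~Nagano, \emph{Riemannian manifolds with abundant isometries}, in: Differential Geometry (in honor of Kentaro Yano), Kinokuniya, Tokyo, 1972, 195--219.

\bibitem{KT} B.~Kruglikov and D.~The, \emph{The gap phenomenon in parabolic geometries}, J. Reine Angew. Math. \textbf{723} (2017), 153--215; arXiv:1303.1307.

\bibitem{Sch} M.~Schottenloher, \emph{A Mathematical Introduction to Conformal Field Theory}, 2nd ed., Lecture Notes in Physics 759, Springer, 2008.

\bibitem{Zh} S.~Zhang, \emph{Weitzenb\"ock curvature estimates in arbitrary degree and sectional-scalar curvature pinching}, preprint (2026), arXiv:2611.30479.

\end{thebibliography}

\end{document}
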